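\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\tmax}{\otimes_{\max}}
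\newcommand{\Rb}{\overline{R}}

\begin{document}

\title{Connectivity and homotopy symmetry without exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable $C^*$-algebra $A$ is connective if and only if the minimal tensor product $A\otimes L(\cH)$ has no nonzero projections, and that $E(A,-)$ can be unsuspended if and only if no maximal tensor product $A\tmax B$ has a nonzero projection. Neither exactness nor nuclearity is assumed. It follows that homotopy symmetry passes to all extensions and that connectivity passes to locally split ones. On the other hand, we construct an extension of a cone by a cone which is not connective, and not even quasidiagonal. Thus the extension theorem of Dadarlat and Pennig and the spectral criterion of Gabe both fail for general separable $C^*$-algebras.
\end{abstract}

\maketitle

\section{Introduction}

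Dadarlat and Loring \cite{DL} proved that the suspensions in the definition of the Connes--Higson groups $E(A,B)$ can be omitted exactly when $A$ is homotopy symmetric, see Definition~\ref{def:main}. This condition asks for an additive inverse of the identity and is hard to check. Dadarlat and Pennig \cite{DP1,DP2} showed that for nuclear algebras it is equivalent to an embedding property, called connectivity. They proved that an extension of separable nuclear connective algebras is connective \cite[Thm.~2.4]{DP2}, and that a nonempty compact open subset of $\Prim(A)$ obstructs connectivity \cite[Prop.~2.7]{DP2}. Gabe \cite{Gabe} then showed, using the ideal related $\Ot$-embedding theorem, that there is no other obstruction if $A$ is exact. This settled connectivity for exact algebras and homotopy symmetry for nuclear ones. Outside these classes necessary conditions were known. For instance, Shulman \cite{Shulman} proved that homotopy symmetric algebras are MF.

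In this paper we characterize both properties, as well as the almost connectivity of \cite{DP2}, for every separable $C^*$-algebra $A$. Writing $\otimes$ for the minimal tensor product, we prove the following.

\smallskip
(i) $A$ is connective if and only if $A\otimes L(\cH)$ has no nonzero projections (Thm.~\ref{thm:connective}).

(ii) $A$ is almost connective if and only if every projection in $A\tmax L(\cH)$ vanishes in $A\otimes L(\cH)$ (Thm.~\ref{thm:almost}).

(iii) $A$ is homotopy symmetric if and only if, for every $C^*$-algebra $B$, there are no nonzero projections in $A\tmax B$ (Thm.~\ref{thm:symmetric}).
\smallskip

In each case necessity is elementary, and for (i) it is recorded in \cite{DP2}. The content is that the obvious obstruction is the only one. Gabe's two criteria are special cases (Rem.~\ref{rem:Gabe}), although we do not recover his stronger result that exact connective algebras embed into the cone over $\Ot$.

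As a consequence, homotopy symmetry passes to ideals and to arbitrary extensions, and connectivity passes to locally split extensions (Thm.~\ref{thm:extensions}). We also find that $E$-theory can be unsuspended for the augmentation ideal of any subgroup of a countable right-angled Artin group (Cor.~\ref{cor:Artin}). The analogue of (iii) for completely positive asymptotic morphisms is not treated here.

Next, we show that the primitive spectrum does not suffice in general (Thm.~\ref{thm:examples}). There is an extension of a cone by a cone which is not connective. It is almost connective and homotopy symmetric, and its primitive spectrum has no nonempty compact open subsets. Its tensor product with $\Ot$ is not quasidiagonal (Prop.~\ref{prop:nonqd}). Two further examples show that the three properties above and the spectral condition are pairwise different.

The proofs of (i)--(iii) share one argument. We consider chains of representations that end at zero, in which each representation is locally almost contained in the next. A chain yields a null-homotopy whose error does not depend on the length of the chain. This step combines Voiculescu's idea of gluing representations along nested cut-offs \cite{Voiculescu} with the scaling elements of Blackadar and Cuntz \cite{BC}. If chains do not reach a given representation, two applications of the Hahn--Banach theorem produce a projection in a tensor product. These are modelled on the separation theorems for matrix convex sets and operator convex cones \cite{EW,KR} and on the linear Positivstellensatz of \cite{HKM}. For (ii) and (iii) we also need Kirchberg's theorem on normal tensor norms.

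\section{Chains of representations}

\subsection{Definitions and background}
Let $\cH$ be a separable infinite dimensional Hilbert space and let $\K$ be its compact operators, with matrix units $e_{ij}$, $i,j\geq0$. For a $C^*$-algebra $B$ put
\[
CB=C_0[0,1)\otimes B,\qquad SB=C_0(0,1)\otimes B,\qquad B_\infty=\prod_n B\Big/\bigoplus_n B .
\]
We write $\cM(B)$ for the multiplier algebra, $\widetilde B$ for $B$ with a new unit adjoined, and $\chi\colon\widetilde B\to\C$ for the character with kernel $B$. A $*$-homomorphism from $B$ to a unital algebra is always extended unitally to $\widetilde B$. Ideals are closed and two-sided, $\odot$ is the algebraic tensor product, and cp(c) means completely positive (and contractive). We use freely that $\tmax$ preserves exact sequences and inductive limits, and that both tensor products are functorial for cp maps, see \cite{BO}.

For stable $D$, the homotopy classes of asymptotic morphisms $A\to D$ form an abelian monoid $[[A,D]]$. So do the classes of discrete asymptotic morphisms, indexed by $\N$ instead of $[0,\infty)$. This second monoid is denoted by $[[A,D]]_\N$.

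\begin{definition}[\cite{DP2,DL}]\label{def:main}
Let $A$ be a separable $C^*$-algebra.

(a) $A$ is \emph{almost connective} if it embeds into $(CL(\cH))_\infty$. It is \emph{connective} if some such embedding lifts to a cpc map $A\to\prod_n CL(\cH)$.

(b) $A$ is \emph{homotopy symmetric} if the class of $a\mapsto a\otimes e_{00}$ is invertible in $[[A,A\otimes\K]]$.
\end{definition}

By \cite{DL}, (b) holds if and only if the suspension map $[[A,B\otimes\K]]\to E(A,B)$ is an isomorphism for all separable $B$. The next lemma accounts for the easy halves of our theorems.

\begin{lemma}\label{lem:easy}
Let $\Phi\colon A\to(CD)_\infty$ be a $*$-homomorphism and let $B$ be a $C^*$-algebra.
\begin{enumerate}[(a)]
\item The induced map $\Psi\colon A\tmax B\to (C(D\tmax B))_\infty$ vanishes on projections.
\item If $\Phi$ is injective, every projection of $A\tmax B$ vanishes in $A\otimes B$.
\item If $\Phi$ is injective and has a cpc lift, $A\otimes B$ has no nonzero projections.
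\end{enumerate}
\end{lemma}

\begin{proof}
Projections in a sequence algebra lift to sequences of projections, and cones have no nonzero projections. This gives (a). Let $\Psi'$ be the composition of $\Psi$ with the map to $(C(D\otimes B))_\infty$. If $\Phi$ is injective, slicing by functionals on $B$ shows that $\Psi'$ is injective on $A\odot B$. By Takesaki's theorem $\|\Psi'(y)\|\geq\|y\|_{\min}$ for all $y$, which gives (b). If $(\varphi_n)_n$ is a cpc lift, then $\Psi'$ is induced by $(\varphi_n\otimes\id)_n$ and so defines an embedding of $A\otimes B$. This gives (c).
\end{proof}

Following \cite{BC}, for a contraction $X$ we put
\[
v(X)=X+(1-X^*X)^{1/2},\qquad P(X)=1-v(X)v(X)^* .
\]
Since $\|v(X)\|^2\leq2$, $P(X)$ is a selfadjoint contraction. It lies in the $C^*$-algebra generated by $X$, with no unit adjoined. If $X^*XX=X$, then $v(X)$ is an isometry and $P(X)$ is a projection. We also need a known variant of this construction, compare \cite[Prop.~2.7]{PR}.

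\begin{lemma}\label{lem:BC}
Let $y$ be a positive element of a $C^*$-algebra $E$, let $\ep>0$, and suppose that $y$ lies in the ideal generated by $(y-\ep)_+$. Then there is a projection $e\in E\otimes\Ot$ such that $\rho(y)=0$ for every $*$-homomorphism $\rho$ on $E$ with $(\rho\otimes\id)(e)=0$.
\end{lemma}

\begin{proof}
Put $z=(y-\ep)_+$ and $a=\min(1,y/\ep)$, so that $(1-a)z=0$. Choose $d_1,\dots,d_k\in E$ with $\|a-\sum_i d_i^*zd_i\|<1$ and isometries $t_0,\dots,t_k\in\Ot$ with orthogonal ranges. Let
\[
v=(1-a)^{1/2}\otimes1+\sum_{i=1}^k z^{1/2}d_i\otimes t_i\ \in\ 1+E\otimes\Ot .
\]
Then $v^*v=(1-a+\sum_i d_i^*zd_i)\otimes1$ is invertible, so $e=1-v(v^*v)^{-1}v^*$ is a projection in $E\otimes\Ot$. As $v^*(z\otimes t_0)=0$, we have $e(z\otimes t_0)=z\otimes t_0$. Thus $(\rho\otimes\id)(e)=0$ implies $\rho(z)=0$, and hence $\rho(y)=0$.
\end{proof}

Let $\mathbb F_\infty$ be the free group on countably many generators.

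\begin{theorem}[Kirchberg \cite{Kirchberg}, see also \cite{Pisier}]\label{thm:nor}
Let $N$ be a von Neumann algebra. The representations of $C^*(\mathbb F_\infty)\tmax N$ whose restriction to $N$ is normal form a faithful family.
\end{theorem}

\subsection{Chains and null-homotopies}
For the rest of this section $A$ is separable, $q\colon F\to A$ is a surjective $*$-homomorphism, and $D$ is a stable $C^*$-algebra. We assume that one of the following holds:
\begin{enumerate}[(I)]
\item $F=A$, $q=\id$ and $D=\K$;
\item $F$ is the augmentation ideal of $C^*(\mathbb F_\infty)$, so that $\widetilde F=C^*(\mathbb F_\infty)$.
\end{enumerate}
A surjection as in (II) always exists. Send the free generators to $\exp(ia_k)\in\widetilde A$, where $(a_k)_k$ is dense in the selfadjoint part of the unit ball of $A$. We put $M=D^{**}\supset\cM(D)$.

Fix a finite set $\cF\subset F$ of selfadjoint contractions, an element $w\in\cF\cap\ker q$, and $0<\delta<1$. Let $a_0=1\in\widetilde F$, and let $a_1,\dots,a_n$ list the elements of $\cF$ and their squares.

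\begin{definition}\label{def:chain}
A \emph{chain} is a sequence $(\pi_j,X_j)_{j\geq0}$ of $*$-homomorphisms $\pi_j\colon F\to\cM(D)$ and contractions $X_j\in\cM(D)$ such that $\pi_j=0$ for large $j$ and, for all $j$,
\begin{enumerate}[(C1)]
\item $X_j\pi_j(F)\subset D$ and $\pi_{j+1}(F)X_j\subset D$;
\item $\|\pi_{j+1}(a)X_j-X_j\pi_j(a)\|\leq\delta$ for $a\in\cF$, and $\|X_j\pi_j(w)\|\leq\delta$;
\item $X_j^*(1-X_{j+1}^*X_{j+1})X_j\leq\delta^2X_j^*X_j$.
\end{enumerate}
An element $V\in D$ is \emph{admissible} for the chain if $V^*(1-X_0^*X_0)V\leq\delta^2V^*V$. Let $R\subset D_{\sa}^{n+1}$ be the set of all tuples $(V^*\pi_0(a_i)V)_{i=0}^n$ given by a chain and an admissible $V$. Let $\Rb$ be its ultraweak closure in $M_{\sa}^{n+1}$.
\end{definition}

If $V$ is admissible, so is $Vd$ for $d\in\cM(D)$. Using isometries $s_1,s_2\in\cM(D)$ with $s_1s_1^*+s_2s_2^*=1$ we can form the direct sum of two chains, and $s_1V_1+s_2V_2$ is admissible for it if $V_1,V_2$ are admissible for the summands. Hence $R$ and $\Rb$ are convex cones, invariant under $t\mapsto d^*td$ for $d\in\cM(D)$. Every $V$ is admissible for the chain $\pi_j=0$, $X_j=1$, so that
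\begin{equation}\label{eq:trivial}
(1,0,\dots,0)\in\Rb .
\end{equation}

We call a $*$-homomorphism $\iota\colon A\to\cM(D)$ \emph{accessible} if $(\iota q(a_i))_i\in\Rb$ for every choice of $(\cF,w,\delta)$.

\begin{proposition}\label{prop:homotopy}
Let $\iota$ be accessible and let $(d_m)_m$ be positive contractions in $D$. There are a $*$-homomorphism $\sigma\colon A\to(C(D\otimes\K))_\infty$ and a contraction $V\in(D\otimes\K)_\infty$ such that $\sigma\circ q$ has a cpc lift and
\[
V^*\sigma^0(a)V=(d_m\iota(a)d_m\otimes e_{00})_m,\qquad a\in A.
\]
Here $\sigma^0$ is $\sigma$ followed by evaluation at $0$.
\end{proposition}

\begin{proof}
Let $w$ be a strictly positive contraction in $\ker q$, with $w=0$ in case (I). Take increasing finite sets $\cF_m\ni w$ whose union is dense in the selfadjoint part of the unit ball of $F$, and let $\delta_m\to0$. For the data $(\cF_m,w,\delta_m)$ the tuple $(d_m\iota q(a_i)d_m)_i$ lies in $\Rb\cap D^{n+1}$, which is the norm closure of $R$ by convexity. So there are a chain $(\pi_j,X_j)_j$ and an admissible $V_m$ with
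\begin{equation}\label{eq:Vm}
\|V_m^*\pi_0(a)V_m-d_m\iota q(a)d_m\|<\delta_m,\qquad a\in\cF_m\cup\{1\}.
\end{equation}
Choose $\ell$ with $\pi_j=0$ for $j\geq\ell$, and put $c_j(r)=\min(1,\max(0,j+1-\ell r))$ for $r\in[0,1]$. In $C([0,1],\cM(D\otimes\K))$ define
\[
\pi^{(m)}(a)=\sum_j\pi_j(a)\otimes e_{jj},\qquad X^{(m)}(r)=\sum_j c_j(r)X_j\otimes e_{j+1,j}.
\]
We drop the superscripts. Note that $c_j(r)>0$ implies $c_{j+1}(r)=1$. Hence (C2) and (C3) give, whatever the value of $\ell$,
\[
\|[\pi(a),X]\|\leq\delta_m\ \ (a\in\cF_m),\qquad \|X\pi(w)\|\leq\delta_m,\qquad \|(1-X^*X)^{1/2}X\|\leq\delta_m .
\]
Since $X(0)^*(V_m\otimes e_{00})=0$ and $V_m$ is admissible, we also have
\[
\|v(X(0))^*(V_m\otimes e_{00})\|\leq\delta_m\|V_m\| .
\]
By (C1), and because $c_j(1)=0$ for $j<\ell$, both $\pi(a)X$ and $X\pi(a)$ lie in the ideal $C(D\otimes\K)$ for $a\in F$. Therefore $\sigma_m(a)=P(X)\pi(a)P(X)$ defines a cpc map $F\to C(D\otimes\K)$.

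Now pass to $C([0,1],\cM(D\otimes\K))_\infty$. There $X$ commutes with $\pi(F)$, $X\pi(w)=0$ and $X^*XX=X$. Thus $P(X)$ is a projection which commutes with $\pi(F)$ and annihilates $\pi(w)$. It follows that $(\sigma_m)_m$ defines a $*$-homomorphism which vanishes on $\ker q$, and so has the form $\sigma\circ q$. By \eqref{eq:Vm} the class $V$ of $(V_m\otimes e_{00})_m$ is a contraction. It satisfies $P(X(0))V=V$, and \eqref{eq:Vm} gives the stated formula.
\end{proof}

\subsection{Prolongation of chains}
We fix $(\cF,w,\delta)$ again and put $\gamma=\delta^2/5$. The aim is to add a new first term to a chain. Since $\Rb$ is only a weak closure, we start with a density statement.

\begin{lemma}\label{lem:Kaplansky}
Every $t\in\Rb$ is the $\sigma$-strong limit of a bounded net in $R$.
\end{lemma}

\begin{proof}
We work in the universal representation of $D$. By convexity $t$ is the strong limit of a net $t^\alpha\in R$. The form of the elements of $R$ gives
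\begin{equation}\label{eq:CS}
|\langle t_i^\alpha\zeta,\zeta'\rangle|^2\leq\langle t_0^\alpha\zeta,\zeta\rangle\langle t_0^\alpha\zeta',\zeta'\rangle .
\end{equation}
Let $g\colon\R\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[0,\|t_0\|]$. Then $c_\alpha=g(t_0^\alpha)\in\cM(D)$ tends strongly to $1$, by strong continuity of the functional calculus. The tuples $c_\alpha t^\alpha c_\alpha\in R$ are bounded by \eqref{eq:CS}. For a vector $\xi$ and $\zeta_\alpha=(1-c_\alpha)\xi$ we have
\[
\langle t_0^\alpha\zeta_\alpha,\zeta_\alpha\rangle=\langle t_0^\alpha\xi,(1-c_\alpha)^2\xi\rangle\to0 .
\]
So \eqref{eq:CS} shows that $c_\alpha t^\alpha c_\alpha\to t$ weakly. Now take convex combinations.
\end{proof}

The next proof lifts norm inequalities with a quasicentral approximate unit, as in \cite{LS}.

\begin{lemma}\label{lem:prolong}
Let $\pi\colon F\to M$ be a $*$-homomorphism, $p\in M$ a projection, $h\in M$ a positive contraction with $hp=p$, and $t\in\Rb$. Suppose that, for $a\in\cF$ and $0\leq i\leq n$,
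\begin{equation}\label{eq:soft}
\|[h,\pi(a)]\|<\gamma,\qquad\|h\pi(w)\|<\gamma,\qquad\|h\pi(a_i)h-t_i\|<\gamma .
\end{equation}
Then $(p\pi(a_i)p)_i\in\Rb$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the directed set of $\sigma$-strong$^*$ neighborhoods of $0$ in $M$. The bounded nets $(y_\lambda)_{\lambda\in\Lambda}$ in $\cM(D)$ that converge $\sigma$-strong$^*$ in $M$ form a unital $C^*$-algebra $\cD$, and $\lim\colon\cD\to M$ is a $*$-homomorphism. By Kaplansky's density theorem every element of $M$ has a lift with entries in $D$. Let $\hat p$ be such a lift of $p$, and let $\hat h$ be a positive contraction lifting $h$. By Lemma~\ref{lem:Kaplansky}, $t$ has a lift $\hat t$ with entries in $R$. Moreover, $\pi$ lifts to a $*$-homomorphism $\hat\pi\colon F\to\cD$. In case (I) take constant nets, as $M=\cM(D)$. In case (II) use that unitaries in $M$ are exponentials and hence lift to unitaries.

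Let $u$ run through a quasicentral approximate unit of the kernel of $\lim$, and put $r=1-u$. Replace $\hat h$ by $r\hat hr$ and $\hat t$ by $r^2\hat tr^2$. These are lifts of the same kind. Since $\|ry\|\to\|\lim y\|$ and $\|[r,y]\|\to0$ for all $y\in\cD$, we can arrange in this way that \eqref{eq:soft} holds for $\hat h,\hat\pi,\hat t$.

Choose a continuous function $g$ on $[0,1]$, supported in $[1-\gamma,1]$, with $g(1)=1$. Then $V=g(\hat h)\hat p$ has entries in $D$, and $\lim V=g(h)p=p$. It suffices to show that every entry of $(V^*\hat\pi(a_i)V)_i$ lies in $R$. Fix $\lambda$ and omit it from the notation.

Write $\hat t_i=W^*\pi_0(a_i)W$, where $W$ is admissible for a chain $(\pi_j,X_j)_j$. As $\|W^*W-\hat h^2\|<\gamma$, the element $X=(1+\gamma)^{-1/2}W\in D$ is a contraction. We claim that
\[
(\hat\pi,X),\ (\pi_0,X_0),\ (\pi_1,X_1),\ \dots
\]
is a chain. Condition (C1) is clear, and (C3) is the admissibility of $W$. Let $a\in\cF$ and $Y=\pi_0(a)W-W\hat\pi(a)$. Expand $Y^*Y$ into four terms and replace $W^*\pi_0(a^k)W$ by $\hat h\hat\pi(a^k)\hat h$ for $k=0,1,2$. This gives
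\[
\|Y\|^2\leq\|[\hat\pi(a),\hat h]\|^2+4\gamma\leq\delta^2 .
\]
Likewise $\|W\hat\pi(w)\|^2\leq\|\hat h\hat\pi(w)\|^2+\gamma\leq\delta^2$, and (C2) follows. Finally, $V$ is admissible for the new chain, because
\[
V^*X^*XV\geq\frac{V^*(\hat h^2-\gamma)V}{1+\gamma}\geq\frac{(1-\gamma)^2-\gamma}{1+\gamma}\,V^*V\geq(1-4\gamma)V^*V. \qedhere
\]
\end{proof}

Almost central cut-offs $h$ can be chosen uniformly in $\pi$ and $p$, in the following sense.

\begin{lemma}\label{lem:cutoff}
For every $\ep>0$ there are $g_1,\dots,g_k\in\widetilde F$ with the following property. For each $*$-homomorphism $\pi\colon F\to M$ and each projection $p\in M$ there are a positive contraction $h\in M$ with $hp=p$ and elements $y_1,\dots,y_k\in M$ such that
\[
\|[h,\pi(a)]\|<\ep\ \ (a\in\cF),\qquad\Big\|h-\sum_l\pi(g_l)py_l\Big\|<\ep,\qquad\sum_l\|y_l\|<\ep .
\]
\end{lemma}

\begin{proof}
It suffices to find such elements in the full unital free product $Q=\widetilde F*\C^2$, with $p=(1,0)\in\C^2$. Let $I$ be the ideal generated by $p$ and let $u$ run through a quasicentral approximate unit of $I$. Then $h=p+(1-p)u(1-p)\in I$ satisfies $\|h-u\|\to0$, so the first inequality holds eventually. The closed span of $\widetilde FpQ$ is invariant under left multiplication by $\widetilde F$ and by $p$, so it equals $I$. This gives the second inequality. For the third, multiply the $g_l$ by a large constant and divide the $y_l$ by it.
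\end{proof}

\subsection{Obstructions to accessibility}
We first describe $\Rb$ by a single operator inequality.

\begin{lemma}\label{lem:separation}
There are a faithful normal unital representation $M\subset L(H)$ and selfadjoint contractions $b_0,\dots,b_n$ in $N=M'$ such that, for $t\in M_{\sa}^{n+1}$ and $\ep\geq0$:
\begin{enumerate}[(a)]
\item if $t\in\Rb$, then $\sum_i t_ib_i\leq0$;
\item if $\sum_i t_ib_i\leq\ep$, then $\max_i\|t_i-t_i'\|\leq\ep$ for some $t'\in\Rb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R^\circ$ be the set of tuples $f=(f_0,\dots,f_n)$ of normal hermitian functionals on $M$ with $\sum_i\|f_i\|=1$ and $\sum_if_i(t_i)\leq0$ for all $t\in\Rb$. For $f\in R^\circ$ let $(H_f,\xi_f)$ be the GNS space of the state $\omega_f=\sum_i(f_i^++f_i^-)$. Since $-\omega_f\leq f_i\leq\omega_f$, there are selfadjoint contractions $b_{i,f}$ on $H_f$, commuting with $M$, such that $f_i(y)=\langle yb_{i,f}\xi_f,\xi_f\rangle$. Let $H$ be the direct sum of all $H_f$ and one faithful normal representation, and let $b_i=\bigoplus_fb_{i,f}\oplus0$.

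For $t\in\Rb$ and $d\in D$ we have $\langle\sum_it_ib_i\,d\xi_f,d\xi_f\rangle=\sum_if_i(d^*t_id)\leq0$. As $D\xi_f$ is dense in $H_f$, this proves (a). The sum of $\Rb$ and the closed $\ep$-ball is convex and ultraweakly closed. If $t$ lies outside it, the Hahn--Banach theorem gives $f\in R^\circ$ with $\ep<\sum_if_i(t_i)=\langle\sum_it_ib_i\xi_f,\xi_f\rangle$. This proves (b).
\end{proof}

We keep this representation. Each $*$-homomorphism $\pi\colon F\to M$ gives a representation $\bar\pi$ of $\widetilde F\tmax N$ on $H$ with $\bar\pi(a\otimes b)=\pi(a)b$.

\begin{lemma}\label{lem:norms}
If $D=\K$, then $\sup_\pi\|\bar\pi(\cdot)\|$ is the minimal norm on $\widetilde F\odot N$. In case {\rm(II)} it is the maximal norm.
\end{lemma}

\begin{proof}
If $D=\K$, then $H=\cH\otimes H'$, $M=L(\cH)\otimes1$ and $N=1\otimes L(H')$, and the claim is clear. In case (II), consider a cyclic representation $\pi'\times\rho$ of $\widetilde F\tmax N$ on $K$ with $\rho$ normal. Since $F$ is separable, $\rho$ is a countable sum of cyclic normal representations. Thus $K$ embeds into $H\otimes\ell^2$ as an $N$-module. As $M$ contains a sequence of isometries with orthogonal ranges, there is an $N$-linear isometry $W\colon K\to H$. Put $\pi(a)=W\pi'(a)W^*\in N'=M$ for $a\in F$. Then $\pi'\times\rho$ is contained in $\bar\pi$, and Theorem~\ref{thm:nor} applies.
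\end{proof}

\begin{lemma}\label{lem:positiv}
Let $x,Z\in\widetilde F\tmax N$ be selfadjoint, with $(\chi\otimes\id)(Z)=0$. Suppose that for all $*$-homomorphisms $\pi\colon F\to M$ and all projections $p\in M$
\begin{equation}\label{eq:implication}
p\bar\pi(Z)p\leq p\quad\Longrightarrow\quad p\bar\pi(x)p\leq0 .
\end{equation}
Then there is a cp map $\theta\colon N\to N$ with $\bar\pi(x)\leq\bar\pi((\id\otimes\theta)(Z-1))$ for all $\pi$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of functionals $\omega_{\pi,\xi}=\langle\bar\pi(\cdot)\xi,\xi\rangle$ with $\xi\in H$. It is a convex cone, since we can form direct sums inside $M$. Give $(\widetilde F\tmax N)_{\sa}$ the weak topology defined by $\Omega$. Let $\mathcal Y$ be the convex cone of all $y$ for which there is a cp map $\theta\colon N\to N$ with $\omega(y)\leq\omega((\id\otimes\theta)(Z-1))$ for all $\omega\in\Omega$. We must show that $x\in\mathcal Y$.

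First, $\mathcal Y$ is closed. Let $y_\alpha\to y$, with corresponding maps $\theta_\alpha$. Taking $\pi=0$, so that $\bar\pi=\chi\otimes\id$, we find
\[
\limsup_\alpha\,\langle\theta_\alpha(1)\xi,\xi\rangle\leq-\omega_{0,\xi}(y)\leq\|y\|\|\xi\|^2 .
\]
We also have $|\langle\theta_\alpha(b)\xi,\zeta\rangle|^2\leq\|b\|^2\langle\theta_\alpha(1)\xi,\xi\rangle\langle\theta_\alpha(1)\zeta,\zeta\rangle$. So, along a universal subnet, $\theta_\alpha$ converges pointwise in the weak operator topology to a cp map $\theta\colon N\to N$. The positive functionals $\omega_{\pi,\xi}\circ(\id\otimes\theta_\alpha)$ converge to $\omega_{\pi,\xi}\circ(\id\otimes\theta)$ on $\widetilde F\odot N$. Their norms $\langle\theta_\alpha(1)\xi,\xi\rangle$ are eventually bounded, so they converge everywhere. Hence $y\in\mathcal Y$.

Suppose $x\notin\mathcal Y$. Then there is $f=\omega_1-\omega_2$, with $\omega_1,\omega_2\in\Omega$, such that $f\leq0$ on $\mathcal Y$ and $f(x)>0$. Since $\mathcal Y$ contains all negative elements, $0\leq f\leq\omega_1$. By the Radon--Nikodym theorem for positive functionals, $f=\omega_{\pi,\xi}$ for some $\pi$ and $\xi$. For $b\in N$ the element $(1\otimes b)^*(Z-1)(1\otimes b)$ lies in $\mathcal Y$, so $\langle\bar\pi(Z-1)b\xi,b\xi\rangle\leq0$. Thus the projection $p\in M$ onto $\overline{N\xi}$ satisfies $p\bar\pi(Z)p\leq p$. Now \eqref{eq:implication} gives $f(x)\leq0$, a contradiction.
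\end{proof}

\begin{proposition}\label{prop:access}
Every $*$-homomorphism $\iota\colon A\to\cM(D)$ is accessible in each of the following situations.
\begin{enumerate}[(a)]
\item Case {\rm(I)} holds and, for all $B$, $A\otimes B$ has no nonzero projections.
\item Case {\rm(II)} holds and, for all $B$, $A\tmax B$ has no nonzero projections.
\item Case {\rm(II)} holds, $D=\K$ and, for all $B$, the projections of $A\tmax B$ vanish in $A\otimes B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(\cF,w,\delta)$ and take $b_i\in N$ from Lemma~\ref{lem:separation}. In $\widetilde F\tmax N$ put
\[
x=\sum_ia_i\otimes b_i,\qquad z=(x-\gamma/2)_++w^2\otimes1 .
\]
Choose $\ep>0$ with $\ep(1+\|z\|^{1/2})<\gamma/2$. Take $g_1,\dots,g_k$ from Lemma~\ref{lem:cutoff} and set
\[
Z=\sum_l(g_l\otimes1)^*z(g_l\otimes1).
\]
By \eqref{eq:trivial} and Lemma~\ref{lem:separation}(a), $(\chi\otimes\id)(x)=b_0\leq0$. Hence $(\chi\otimes\id)(Z)=0$.

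We verify \eqref{eq:implication}. If $p\bar\pi(Z)p\leq p$, then $\|\bar\pi(z)^{1/2}\pi(g_l)p\|\leq1$ for all $l$. The element $h$ of Lemma~\ref{lem:cutoff} therefore satisfies $\|\bar\pi(z)^{1/2}h\|\leq\ep+\ep\|z\|^{1/2}<\gamma/2$. It follows that $\|h\pi(w)\|<\gamma$ and
\[
\sum_ih\pi(a_i)h\,b_i=h\bar\pi(x)h\leq\gamma/2+h\bar\pi(z)h\leq3\gamma/4 .
\]
By Lemma~\ref{lem:separation}(b) there is $t\in\Rb$ for which \eqref{eq:soft} holds. Lemma~\ref{lem:prolong} gives $(p\pi(a_i)p)_i\in\Rb$, and so $p\bar\pi(x)p\leq0$ by Lemma~\ref{lem:separation}(a).

Let $\mu=\min$ in case (I) and $\mu=\max$ in case (II). By Lemmas~\ref{lem:positiv} and~\ref{lem:norms} there is a cp map $\theta\colon N\to N$ with
\[
x\leq(\id\otimes\theta)(Z)\quad\text{in }\widetilde F\otimes_\mu N .
\]
We make $\theta$ inner by the Fock construction \cite{Pimsner}. Let $\mathcal E=N\otimes_\theta N$ be the Stinespring correspondence over $N$ and $\xi=1\otimes1$, so that $\langle\xi,b\xi\rangle=\theta(b)$. Let $\cT\supset N$ be the algebra of adjointable operators on $N\oplus\mathcal E\oplus\mathcal E^{\otimes2}\oplus\cdots$. The creation operator $c\in\cT$ of $\xi$ satisfies $c^*bc=\theta(b)$. Compression to the first summand is a conditional expectation $\cT\to N$. Thus $\widetilde A\otimes_\nu N\subset\widetilde A\otimes_\nu\cT$ for $\nu=\max$ as well as for $\nu=\min$.

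Let $x',Z'$ be the images of $x,Z$ in $\widetilde A\otimes_\mu\cT$. Then $x'\leq(1\otimes c)^*Z'(1\otimes c)$. The element $y=x'_+$ lies in $A\otimes_\mu\cT$, because $b_0\leq0$. As $q(w)=0$, $Z'$ belongs to the ideal generated by $(y-\gamma/2)_+$. Modulo this ideal $x'\leq0$, so the ideal contains $y$. Lemma~\ref{lem:BC} now provides a projection
\[
e\in A\otimes_\mu(\cT\otimes\Ot).
\]
Let $\nu=\min$ in (a) and (c), and $\nu=\max$ in (b). By hypothesis $e$ vanishes in $A\otimes_\nu(\cT\otimes\Ot)$. Hence $y$ vanishes in $A\otimes_\nu\cT$, and the image of $x$ in $\widetilde A\otimes_\nu N$ is negative. For $\pi=\iota q$ the representation $\bar\pi$ factors through $\widetilde A\otimes_\nu N$; when $\nu=\min$ this is because $D=\K$. Therefore $\sum_i\iota q(a_i)b_i\leq0$, and Lemma~\ref{lem:separation}(b) with $\ep=0$ gives $(\iota q(a_i))_i\in\Rb$.
\end{proof}

\section{Connectivity and homotopy symmetry}

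\subsection{Characterizations of connectivity}

\begin{theorem}\label{thm:connective}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is connective.
\item For every $C^*$-algebra $B$, $A\otimes B$ has no nonzero projections.
\item $A\otimes L(\cH)$ has no nonzero projections.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii) is Lemma~\ref{lem:easy}(c).

(iii)$\Rightarrow$(ii). Any element of $A\otimes B$ lies in $A\otimes B_0$ for a separable subalgebra $B_0$, and $B_0$ embeds into $L(\cH)$.

(ii)$\Rightarrow$(i). We work in case (I). A faithful representation $\iota\colon A\to L(\cH)=\cM(\K)$ is accessible by Proposition~\ref{prop:access}(a). Apply Proposition~\ref{prop:homotopy} with finite rank projections $d_m$ increasing to $1$. The resulting map $\sigma$ has a cpc lift, and $\|\sigma(a)\|\geq\lim_m\|d_m\iota(a)d_m\|=\|a\|$.
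\end{proof}

\begin{theorem}\label{thm:almost}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is almost connective.
\item For every $C^*$-algebra $B$, the projections of $A\tmax B$ vanish in $A\otimes B$.
\item The projections of $A\tmax L(\cH)$ vanish in $A\otimes L(\cH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii) is Lemma~\ref{lem:easy}(b).

(iii)$\Rightarrow$(ii). A projection $e\in A\tmax B$ is at distance less than $1$ from the image of a projection $e_0\in A\tmax B_0$, for some separable $B_0\subset B$. Embedding $B_0$ into $L(\cH)$ we see that $e_0$ vanishes in $A\otimes B_0$. Hence $e$ vanishes in $A\otimes B$.

(ii)$\Rightarrow$(i). Argue as for Theorem~\ref{thm:connective}, in case (II) with $D=\K$, using Proposition~\ref{prop:access}(c).
\end{proof}

\subsection{A characterization of homotopy symmetry}
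Chains produce discrete asymptotic morphisms. The passage to continuous ones rests on an argument of Thomsen \cite{Thomsen}, used for the same purpose in \cite{DP1}. We include the case we need.

\begin{lemma}\label{lem:Thomsen}
Let $D$ be stable and let $j\colon A\to D$ be a $*$-homomorphism whose class is invertible in $[[A,D]]_\N$. Then its class is invertible in $[[A,D]]$.
\end{lemma}

\begin{proof}
Let $(\eta_n)_n$ represent the inverse. Since $j$ is constant, $(\eta_{n+1})_n$ is an inverse too, so the two are homotopic. Placing the $n$-th path of a homotopy on $[n,n+1]$ extends $(\eta_n)_n$ to an asymptotic morphism $(\eta_t)_t$.

Put $\psi=j\oplus\eta$. A null-homotopy of $(\psi_n)_n$ extends $\psi$ to the set $([0,\infty)\times\{0\})\cup(\N\times[0,1])$. Retract each square $[n,n+1]\times[0,1]$ onto its bottom and its two sides. This gives a homotopy from $\psi$ to an asymptotic morphism $\psi'$ that vanishes at the integers. Such a morphism is the same as a discrete asymptotic morphism $A\to SD$. Let $\psi''$ be obtained by reversing each interval $[n,n+1]$. The $*$-homomorphism $SD\to M_2(SD)$, $f\mapsto f\oplus f(1-\cdot)$, is null-homotopic, and hence so is $\psi'\oplus\psi''$. Thus $\eta\oplus\psi''$ is an inverse of $j$.
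\end{proof}

\begin{theorem}\label{thm:symmetric}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is homotopy symmetric.
\item The map $[[A,B\otimes\K]]\to E(A,B)$ is an isomorphism for all separable $B$.
\item For every $C^*$-algebra $B$, $A\tmax B$ has no nonzero projections.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii) is the theorem of Dadarlat and Loring \cite{DL}.

(i)$\Rightarrow$(iii). There is a $*$-homomorphism $\Phi\colon A\to(CM_2(A\otimes\K))_\infty$ whose evaluation at $0$ has $a\mapsto a\otimes e_{00}$ as its first diagonal block. Take the map $\Psi$ of Lemma~\ref{lem:easy}(a), evaluate at $0$ and compress to this corner. The result is the inclusion of $A\tmax B$ as constant sequences. So $\Psi$ is injective, and (iii) follows.

(iii)$\Rightarrow$(i). We work in case (II) with $D=A\otimes\K$. The map $\iota(a)=a\otimes e_{00}$ is accessible by Proposition~\ref{prop:access}(b). Apply Proposition~\ref{prop:homotopy} with an approximate unit $(d_m)_m$ of $D$. We obtain $V^*\sigma^0(a)V=j(a)$, where $j\colon A\to A\otimes\K\otimes\K$ is the corner embedding. For $Y=\sigma^0(a)V-Vj(a)$ this gives
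\[
0\leq Y^*Y=-j(a)^*(1-V^*V)j(a)\leq0 .
\]
Hence $\sigma^0(a)V=Vj(a)$ and $V^*Vj(a)=j(a)$. It follows that $\eta(a)=\sigma^0(a)-Vj(a)V^*$ is a $*$-homomorphism with $V^*\eta(a)=0$. Consider the unitaries
\[
U_r=\begin{pmatrix}rV&(1-r^2VV^*)^{1/2}\\-(1-r^2V^*V)^{1/2}&rV^*\end{pmatrix},\qquad r\in[0,1].
\]
We have $U_0(j\oplus\eta)U_0^*=\eta\oplus j$, and
\[
U_1\,(j(a)\oplus\eta(a))=\begin{pmatrix}Vj(a)&\eta(a)\\0&0\end{pmatrix}=(\sigma^0(a)\oplus0)\,U_1 .
\]
Lifting $V$ to a sequence of contractions, we get a homotopy of discrete asymptotic morphisms from $\eta\oplus j$ to $\sigma^0\oplus0$. The latter is null-homotopic through $\sigma$. Lemma~\ref{lem:Thomsen} completes the proof.
\end{proof}

\begin{remark}\label{rem:Gabe}
If $\Prim(A)$ has a nonempty compact open subset, then $A\otimes\Ot$ has a nonzero projection \cite[Prop.~2.7]{PR}. Conversely, let $A$ be exact and let $e\in A\otimes B$ be a nonzero projection. Let $I$ be the ideal generated by the slices $(\id\otimes f)(e)$, $f\in B^*$. Then $e$ vanishes in $(A/I)\otimes B$. Exact algebras are locally reflexive \cite[Ch.~9]{BO}, so $e\in I\otimes B$. If $I$ is the closure of a directed union of ideals $I_\alpha$, then $e\in I_\alpha\otimes B$ for some $\alpha$, and hence $I=I_\alpha$. So $\Prim(I)$ is compact. Thus Theorems~\ref{thm:connective} and~\ref{thm:symmetric} contain Gabe's criteria \cite{Gabe} for exact and for nuclear algebras, respectively.
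\end{remark}

\subsection{Extensions and group $C^*$-algebras}
For nuclear algebras the two extension statements below coincide and reduce to \cite[Thm.~2.4]{DP2}.

\begin{theorem}\label{thm:extensions}
Let $0\to J\to A\to Q\to0$ be an exact sequence of separable $C^*$-algebras.
\begin{enumerate}[(a)]
\item If $J$ and $Q$ are homotopy symmetric, so is $A$. If $A$ is homotopy symmetric, so is $J$.
\item If $J$ and $Q$ are connective and the sequence stays exact after taking the minimal tensor product with $L(\cH)$, then $A$ is connective.
\end{enumerate}
\end{theorem}

\begin{proof}
The absence of nonzero projections passes to ideals and to extensions. So (a) follows from Theorem~\ref{thm:symmetric} and the exactness of $\tmax$, and (b) follows from Theorem~\ref{thm:connective}.
\end{proof}

By \cite{EH} the exactness condition in (b) says that the unitized extension is locally split. It holds if there is a cpc section, if $Q$ has the local lifting property, or if $A$ is exact. We will see that it cannot be omitted.

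For a discrete group $G$ let $I(G)$ be the kernel of the trivial representation of the full group algebra $C^*(G)$.

\begin{corollary}\label{cor:Artin}
If $G_0$ is a subgroup of a countable right-angled Artin group $G$, then $[[I(G_0),B\otimes\K]]\cong E(I(G_0),B)$ for all separable $B$.
\end{corollary}

\begin{proof}
We check Theorem~\ref{thm:symmetric}(iii), for which we may assume that $B$ is unital. The conditional expectation $C^*(G)\to C^*(G_0)$ shows that $I(G_0)\tmax B\subset I(G)\tmax B$. Let $e$ be a projection in the latter, and let $\pi\times\rho$ be a faithful unital representation of $C^*(G)\tmax B$. For each standard generator $g$ write $\pi(g)=\exp(ih_g)$, where $h_g$ is a bounded real Borel function of $\pi(g)$. Since $G$ is defined by commutation relations between generators, $\pi_r(g)=\exp(irh_g)$ defines a point-norm continuous path of representations of $C^*(G)$ commuting with $\rho$. So $(\pi_r\times\rho)(e)$, $r\in[0,1]$, is a norm continuous path of projections starting at $0$. Hence $e=0$.
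\end{proof}

\section{Failure of the spectral criterion}

\subsection{A projection from property (T)}
The use of Kazhdan projections to detect non-exact sequences goes back to Wassermann \cite{Wassermann}. We combine such a projection with an operator that shifts invariant vectors. Related devices appear in Ozawa's proof that the hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal \cite{Ozawa} and, for the group used below, in Moradi's work on maximal tensor squares \cite{Moradi}.

The group $\Gamma=\Z^3\rtimes SL_3(\Z)$ has property (T) \cite[Ex.~1.7.4]{BHV}. We use three consequences. First, $C^*(\Gamma)$ contains the Kazhdan projection, which acts in each representation as the projection onto the invariant vectors. Second, finite dimensional irreducible representations are isolated in $\widehat\Gamma$ \cite[Thm.~1.2.5]{BHV}. Third, a unitary representation $u$ on $K$ for which $L(K)$ has an $\mathrm{Ad}\,u$-invariant state contains a nonzero finite dimensional subrepresentation \cite{Bekka}.

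For $n\geq1$ let $O_n$ be the set of characters of $\Z^3$ of order exactly $2^n$. Put $H_n=\ell^2(O_n)$ and $\cH=\bigoplus_{n\geq1}H_n$, and let $p_n$ be the projection onto $H_n$. Define $\rho=\bigoplus_n\rho_n$ by
\[
(\rho(\nu,m)\xi)(z)=z(\nu)\,\xi(z\circ m),\qquad\nu\in\Z^3,\ m\in SL_3(\Z).
\]
Since $SL_3(\Z)$ is transitive on $O_n$, the representation $\rho_n$ is irreducible, of dimension $7\cdot8^{n-1}$.

Squaring maps $O_{n+1}$ eight-to-one onto $O_n$. So $(s\xi)(z)=8^{-1/2}\xi(z^2)$, with $s\xi=0$ on $O_1$, defines an isometry with $sH_n\subset H_{n+1}$. Put $\alpha(\nu,m)=(2\nu,m)$. Then $\rho(\alpha(g))s=s\rho(g)$ for $g\in\Gamma$, and $s^*\rho(\nu)s=0$ for $\nu\in\Z^3\setminus2\Z^3$. Thus the operators $s_\nu=\rho(\nu)s$, $\nu\in\{0,1\}^3$, are isometries with orthogonal ranges. The set $\{0,1\}^3$ represents $\Gamma/\alpha(\Gamma)$. Hence for $g\in\Gamma$ we can write $g\nu=\nu'\alpha(g_\nu)$, where $\nu\mapsto\nu'$ is a permutation of $\{0,1\}^3$, and
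\begin{equation}\label{eq:selfsimilar}
\rho(g)s_\nu=s_{\nu'}\rho(g_\nu).
\end{equation}
Define a norm continuous function $h\colon[0,\infty)\to L(\cH)$ by
\[
h(t)=\sum_{n\geq1}\min(1,\max(0,n-t))\,p_n .
\]
It commutes with $\rho(\Gamma)$, and it satisfies $h(0)=1$ and $hs_\nu h=s_\nu h$.

Let $E\subset C_b([0,\infty),L(\cH))$ be the separable $C^*$-algebra generated by $h$, the constants $\rho(\Gamma)$ and $s$, and the ideal $J=C_0([0,\infty),\K)\cong C\K$. Let $\beta\colon E\to Q=E/J$ be the quotient map. A bar over an operator on $\cH$ will denote entrywise complex conjugation. In $E\tmax L(\cH)$ let $k$ be the Kazhdan projection of $U(g)=\rho(g)\otimes\overline{\rho(g)}$, and put
\[
T=8^{-1/2}\sum_\nu s_\nu\otimes\bar s_\nu,\qquad X=Tk(h\otimes1).
\]
Then $T$ is an isometry and $k$ commutes with $h\otimes1$. By \eqref{eq:selfsimilar} we have $U(g)Tk=Tk$ for all $g$, so $kTk=Tk$. Also $(h\otimes1)T(h\otimes1)=T(h\otimes1)$. Since $X^*X=k(h^2\otimes1)$, these identities give $X^*XX=X$. Therefore
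\[
e=P(X)\in E\tmax L(\cH)
\]
is a projection. It lies in the ideal generated by $k(h\otimes1)$.

\begin{lemma}\label{lem:ghost}
The projection $e$ is nonzero in $E\otimes L(\cH)$. There is a separable $C^*$-algebra $Q'\supset Q$ such that $e$ vanishes in $Q'\tmax L(\cH)$. In particular, $e$ vanishes in $Q\otimes L(\cH)$.
\end{lemma}

\begin{proof}
Evaluate at $t=0$ and act on $\cH\otimes\cH$. Then $e$ becomes $k-TkT^*$. By Schur's lemma $k=\sum_nk_n$, where $k_n$ is a rank one projection on $H_n\otimes H_n$. Since $T^*$ vanishes on $H_1\otimes H_1$, we get $e\geq k_1\neq0$.

Let $Q\subset L(K)$ be a faithful unital representation. We claim that $k(h\otimes1)$ vanishes in $L(K)\tmax L(\cH)$. Otherwise this algebra has a state $\omega$ with $\omega(k)=1$ and $\omega(\beta(h)\otimes1)>0$. It is invariant under $\mathrm{Ad}\,U$, so its restriction to $L(K)$ is invariant under $\mathrm{Ad}\,u$, where $u=\beta\circ\rho$. The support projection $r\in L(K)$ of $\beta(h)$ commutes with $u$, and $\omega(r\otimes1)>0$. Therefore the restriction of $u$ to $rK$ contains a finite dimensional irreducible representation $\tau$.

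If $c\in C^*(\Gamma)$ satisfies $\rho_n(c)=0$ for all $n\geq\ell$, then $\rho(c)h\in J$. So $u(c)r=0$ and $\tau(c)=0$. Thus $\tau$ is in the closure of $\{\rho_n:n\geq\ell\}$ for every $\ell$. As $\tau$ is isolated, it is equivalent to infinitely many $\rho_n$, which is impossible. This proves the claim, so $e$ vanishes in $L(K)\tmax L(\cH)$. The existence of $Q'$ follows because $\tmax$ preserves inductive limits.
\end{proof}

\subsection{Mapping cones}
The mapping cone of a $*$-homomorphism $\varphi\colon E_1\to E_2$ is
\[
C_\varphi=\{(a,f)\in E_1\oplus CE_2:f(0)=\varphi(a)\}.
\]

\begin{lemma}\label{lem:cone}
Let $\mu\in\{\min,\max\}$ and let $p\in E_1\otimes_\mu B$ be a projection with $(\varphi\otimes\id)(p)=0$. Then $C_\varphi\otimes_\mu B$ contains a projection with coordinates $(p,0)$.
\end{lemma}

\begin{proof}
The coordinate map $C_\varphi\otimes_\mu B\to(E_1\otimes_\mu B)\oplus C(E_2\otimes_\mu B)$ is injective. This is clear for $\mu=\min$. For $\mu=\max$ the kernel of the first coordinate is $SE_2\tmax B$, on which the second coordinate is injective. Lift $p$ to an element $y$ with coordinates $(p,f)$. Then $f(0)=0$, so $f$ belongs to the ideal $SE_2\otimes_\mu B$ of $C_\varphi\otimes_\mu B$. The element $y-f$ has coordinates $(p,0)$ and is therefore a projection.
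\end{proof}

\begin{theorem}\label{thm:examples}
There are separable $C^*$-algebras $A_1,A_2,A_3$, whose primitive spectra have no nonempty compact open subsets, with the following properties.
\begin{enumerate}[(a)]
\item $A_1$ is an extension $0\to C\K\to A_1\to CQ\to0$. It is homotopy symmetric and almost connective, but not connective.
\item $A_2$ is an extension of a connective algebra by the ideal $C\K$, and it is not almost connective.
\item $A_3$ is exact and connective, but not homotopy symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $A_1=C_\beta$. The second coordinate maps $A_1$ onto $CQ$ with kernel $J$. Cones are homotopy symmetric, so $A_1$ is homotopy symmetric by Theorem~\ref{thm:extensions}. It is then almost connective by Theorems~\ref{thm:symmetric} and~\ref{thm:almost}. By Lemmas~\ref{lem:ghost} and~\ref{lem:cone}, $A_1\otimes L(\cH)$ has a nonzero projection, so $A_1$ is not connective.

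(b) Let $A_2$ be the mapping cone of $E\to Q\subset Q'$. Then $A_2/J$ is a subalgebra of $CQ'$ and hence connective. By Lemmas~\ref{lem:ghost} and~\ref{lem:cone}, $e$ lifts to a projection in $A_2\tmax L(\cH)$. This lift is nonzero in $A_2\otimes L(\cH)$, because $e$ is nonzero in $E\otimes L(\cH)$. So $A_2$ is not almost connective.

(c) The linear group $\Gamma$ is exact \cite{GHW}, so there is a unital embedding $C_r^*(\Gamma)\subset\Ot$ by \cite{KP}. Its mapping cone $A_3$ is a subalgebra of $C\Ot$, hence exact and connective. Let $p\in C_r^*(\Gamma)\tmax C_r^*(\Gamma)$ be the Kazhdan projection of $\lambda\otimes\lambda$, where $\lambda$ is the regular representation. It is nonzero, since the conjugation representation on $\ell^2(\Gamma)$ has an invariant vector. It vanishes in $\Ot\tmax C_r^*(\Gamma)=\Ot\otimes C_r^*(\Gamma)$, since the spatial representation $\lambda\otimes\lambda$ has none. By Lemma~\ref{lem:cone} and Theorem~\ref{thm:symmetric}, $A_3$ is not homotopy symmetric.

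Each $A_i\otimes\Ot$ is a subalgebra of a cone or an extension of two such algebras, so it has no nonzero projections. The assertion on the spectra follows from \cite[Prop.~2.7]{PR}.
\end{proof}

Connectivity and homotopy symmetry each imply almost connectivity, which in turn excludes nonempty compact open subsets of the primitive spectrum. Theorem~\ref{thm:examples} shows that there are no further implications between any two of these four conditions.

\subsection{A remark on quasidiagonality}
Gabe \cite{Gabe} showed that a separable exact algebra whose primitive spectrum has no nonempty compact open subsets is quasidiagonal. Our last result shows that this also needs exactness. It shows as well that MF cannot be replaced by quasidiagonal in Shulman's theorem on homotopy symmetric algebras \cite{Shulman}.

\begin{proposition}\label{prop:nonqd}
The algebra $A_1\otimes\Ot$ is a homotopy symmetric extension of a cone by a cone, and it is not quasidiagonal.
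\end{proposition}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:examples}(a) and~\ref{thm:extensions}(a). Let $p\in A_1\otimes L(\cH)$ be the nonzero projection with coordinates $(e,0)$. In $L(\cH)\otimes L(\cH)$ we have $k(p_n\otimes1)=k_n\in\K\otimes\K$ for all $n$. Since $\sum_np_n=1$ strongly, $k$ vanishes in $L(\cH)\otimes(L(\cH)/\K)$. As $k$ is a constant function of $t$, it vanishes in $E\otimes(L(\cH)/\K)$ too. Hence $p$ vanishes in $A_1\otimes(L(\cH)/\K)$.

Suppose that $\varphi_n\colon\Ot\otimes A_1\to M_{d(n)}(\C)$ are cpc, asymptotically multiplicative and asymptotically isometric. As in the proof of Lemma~\ref{lem:easy}, the maps $\varphi_n\otimes\id$ induce an embedding
\[
\Ot\otimes A_1\otimes L(\cH)\longrightarrow\prod_nM_{d(n)}(L(\cH))\Big/\bigoplus_nM_{d(n)}(L(\cH)).
\]
By the previous paragraph they map $\Ot\otimes p$ into $M_{d(n)}(\K)$. So $\Ot$ embeds into $\K_\infty$. This is impossible, since every projection in $\K_\infty$ is finite.
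\end{proof}

\begin{thebibliography}{99}

\bibitem{Bekka} M.~E.~B. Bekka, \emph{Amenable unitary representations of locally compact groups}, Invent. Math. 100 (1990), 383--401.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BC} B. Blackadar and J. Cuntz, \emph{The structure of stable algebraically simple $C^*$-algebras}, Amer. J. Math. 104 (1982), 813--822.

\bibitem{BO} N.~P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{DL} M. Dadarlat and T.~A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994), 367--382.

\bibitem{DP1} M. Dadarlat and U. Pennig, \emph{Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras}, Math. Ann. 367 (2017), 121--134.

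\bibitem{DP2} M. Dadarlat and U. Pennig, \emph{Connective $C^*$-algebras}, J. Funct. Anal. 272 (2017), 4919--4943.

\bibitem{EH} E.~G. Effros and U. Haagerup, \emph{Lifting problems and local reflexivity for $C^*$-algebras}, Duke Math. J. 52 (1985), 103--128.

\bibitem{EW} E.~G. Effros and S. Winkler, \emph{Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems}, J. Funct. Anal. 144 (1997), 117--152.

\bibitem{Gabe} J. Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. 30 (2020), 323--333.

\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger, \emph{The Novikov conjecture for linear groups}, Publ. Math. IH\'ES 101 (2005), 243--268.

\bibitem{HKM} J.~W. Helton, I. Klep and S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013), 401--445.

\bibitem{Kirchberg} E. Kirchberg, \emph{Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. 452 (1994), 39--77.

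\bibitem{KP} E. Kirchberg and N.~C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\Ot$}, J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. 15 (2005), 377--415.

\bibitem{LS} T.~A. Loring and T. Shulman, \emph{Noncommutative semialgebraic sets and associated lifting problems}, Trans. Amer. Math. Soc. 364 (2012), 721--744.

\bibitem{Moradi} M. Moradi, \emph{A quasidiagonal $C^*$-algebra with a nonquasidiagonal maximal tensor square}, arXiv:2610.00230.

\bibitem{Ozawa} N. Ozawa, \emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}, arXiv:2609.08892.

\bibitem{PR} C. Pasnicu and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank zero}, J. Reine Angew. Math. 613 (2007), 51--73.

\bibitem{Pimsner} M.~V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. 12 (1997), 189--212.

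\bibitem{Pisier} G. Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory 35 (1996), 317--335.

\bibitem{Shulman} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem{Thomsen} K. Thomsen, \emph{Discrete asymptotic homomorphisms in $E$-theory and $KK$-theory}, Math. Scand. 92 (2003), 103--128.

\bibitem{Voiculescu} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. 62 (1991), 267--271.

\bibitem{Wassermann} S. Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. 134 (1991), 423--431.

\end{thebibliography}

\end{document}
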